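\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\itr}{\int_{\R^2}}

\title{Odd cohomology of the moduli space of non-Abelian Chern--Simons--Higgs vortices with flavor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the space of all planar topological vortices of the self-dual Chern--Simons--Higgs model with gauge group $SU(N)\times U(1)$ and flavor $SU(N)$, with no ansatz imposed. Gudnason conjectured that it coincides with the moduli space of Yang--Mills--Higgs vortices. We prove that the two spaces are not even homotopy equivalent, for every $N\ge2$, every ratio $\kappa>1$ of the Abelian to the non-Abelian Chern--Simons coupling, and every sufficiently large vortex number: the Chern--Simons moduli space has rational cohomology in odd degrees. The classes come from a new family of vortices, in which a Higgs component without zeros is expelled from a large disc. We construct them by constrained minimization and show that, among diagonal solutions, they cannot be deformed to any radial vortex. We also show that for values of $\kappa$ arbitrarily close to $1$ there are vortices with more zero modes than the index theorem predicts.
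\end{abstract}

\section{Introduction}

The vortices of Abrikosov \cite{Ab} and of Nielsen and Olesen \cite{NO} exert no static forces on each other at critical coupling, and so they come in continuous families. Taubes \cite{Ta} determined these families completely. A solution of charge $k$ is fixed by the $k$ zeros of its Higgs field, and the moduli space is $\mathbb{C}^k$.

In a $U(N)$ Yang--Mills--Higgs theory with $N$ flavors, color-flavor locking gives each vortex an orientation as well as a position \cite{HT,Au}. Solutions of charge $k$ correspond to polynomial $N\times N$ ``moduli matrices'' with determinant of degree $k$, taken up to left multiplication by invertible polynomial matrices \cite{Eto}; see \cite{VW} for a rigorous classification. The resulting space $\mathcal{Q}_k$ is the Quot scheme of length $k$ quotients of $\mathbb{C}[z]^N$, a complex manifold of dimension $Nk$. The flavor torus decomposes it into affine cells, so that its integral cohomology is free and \cite{Bi,Na}
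\begin{equation}\label{quot}
H^{\rm odd}(\mathcal{Q}_k)=0,\qquad {\rm rank}\,H^*(\mathcal{Q}_k)=\binom{k+N-1}{N-1}.
\end{equation}

Self-dual vortices also exist when the gauge field is governed by a Chern--Simons term \cite{HKP,JW}. In the Abelian model, topological solutions with arbitrary zeros were found in \cite{Wa,SY}, and uniqueness was proved in limiting ranges of the coupling in \cite{Ch,Tar}. Yang \cite{Ya} extended the existence theorem to non-Abelian systems with fields in the Cartan subalgebra.

The Chern--Simons model with flavor was introduced in \cite{AS,LMMS}. Chen, Han, Lozano and Schaposnik \cite{CHLS} proved existence theorems for it under a diagonal ansatz, on the plane for every ratio $\kappa>0$ of the two Chern--Simons couplings and on a torus for $\kappa>1$. Later work on such reduced systems has dealt with other gauge groups, periodic solutions and radial solutions; see for example \cite{HLTY,HLY,HTa,HL}.

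Behind these results stands the problem of describing the whole moduli space $\M_k$, on which the low-energy dynamics of the vortices takes place \cite{AS,CT}. Gudnason \cite[Section 3.2]{Gu} conjectured that each moduli matrix again determines exactly one solution, and that the Chern--Simons and Yang--Mills moduli spaces are equal \cite[(3.37)]{Gu}. The second assertion is much weaker than the first. A map from $\M_k$ to $\mathcal{Q}_k$ could have folds, so that uniqueness fails, while the two spaces remain diffeomorphic. The dimension $2Nk$ is supported by index computations. For the theory that also contains a Yang--Mills term, Gudnason and Eto \cite{GE} give a vanishing theorem for the adjoint operator, worked out at equal couplings.

In this paper we disprove the conjecture in its weaker form, and indeed up to homotopy, for all $N\ge2$, all $\kappa>1$ and all large $k$. The mechanism is non-Abelian. When $\kappa>1$, the zeros of one Higgs component act as positive sources for the others. A gas of $k$ such zeros can sustain a disc of partially broken vacuum, of radius comparable to $k$, in which a component \emph{without zeros} is nearly absent. In a radial vortex, on the other hand, a component without zeros always lies above a component with zeros. The maximum principle preserves this order along paths of diagonal solutions. Thus the fixed set of the flavor torus has pieces on which rotations of the plane act without fixed points, and this forces $\M_k$ to have odd cohomology. Our argument does not decide the case $\kappa\le1$ or the case of small charge.

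The picture of a large Chern--Simons vortex as a disc bounded by a domain wall goes back to \cite{JLW,BG}. We obtain our solutions by the method of Kohn and Sternberg \cite{KS} from a limit functional of Alt--Caffarelli type \cite{AC}. The passage from fixed sets to the whole space is classical Smith--Borel theory \cite{Br,AP}.

Section 2 describes the model and states the theorems. Section 3 contains estimates for general vortices and shows that $\M_k$ has finite dimension. Section 4 treats diagonal vortices. In Section 5 we return to the full moduli space.

\section{The model and main results}

The fields are a $U(N)$ connection $D_j=\partial_j-\ri A_j$ on $\R^2$, with $A_j$ Hermitian, and a complex $N\times N$ matrix $\Phi$. Gauge transformations act on $\Phi$ from the left and flavor transformations from the right. We write $F=\ri[D_1,D_2]$ and $D_\pm=D_1\pm\ri D_2$, and $|\cdot|$ denotes the Hilbert--Schmidt norm. Let $\kappa=\kappa_1/\kappa_2$ be the ratio of the $U(1)$ and $SU(N)$ Chern--Simons couplings, and define an operator on matrices by
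\[
KX=\kappa X+\frac{1-\kappa}{N}(\tr X)\,1 .
\]
It is self-adjoint and preserves traces. Moreover $K1=1$, and $K\ge1$ when $\kappa\ge1$. After the Gauss law is used to eliminate $A_0$ and lengths are rescaled, the self-dual equations of \cite{LMMS,CHLS} and \cite[Section 3.1.1]{Gu} become
\begin{equation}\label{bps}
D_+\Phi=0,\qquad 2F=K(M\Sigma),\qquad\text{where}\quad M=\Phi\Phi^\dagger,\quad \Sigma=K(1-M).
\end{equation}

A \emph{vortex} is a smooth solution of \eqref{bps} with $M\to1$ at infinity. Its \emph{charge} $k$ is the number of zeros of $\det\Phi$, counted with multiplicity. The moduli space $\M_k$ is the set of gauge equivalence classes of vortices of charge $k$. It carries the usual Sobolev quotient topology, which is recalled in Section 3.2. Cohomology always means \v{C}ech cohomology, and dimensions are allowed to be infinite.

A vortex is \emph{diagonal} if $A$ and $\Phi={\rm diag}\{\phi_1,\dots,\phi_N\}$ are diagonal in some gauge. We identify diagonal matrices with vectors, which are multiplied componentwise, and put
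\[
\rho_i=\re^{u_i}=|\phi_i|^2,\qquad \one=(1,\dots,1),\qquad s=K(\one-\rho).
\]
Let $Z_i$ be the sum of the Dirac masses at the zeros of $\phi_i$, with multiplicity, and let $k_i$ be its total mass. By the standard reduction \cite{Ta,CHLS}, classes of diagonal vortices correspond bijectively to solutions of
\begin{equation}\label{sys}
\Delta u=-K(\rho s)+4\pi Z,\qquad u\to0\quad\text{as }|x|\to\infty .
\end{equation}
We denote by $\D_\bk\subset\M_k$ the set of diagonal vortices of type $\bk=(k_1,\dots,k_N)$, where $k=k_1+\dots+k_N$ and the positions of the zeros are free. The $2\times2$ system of \cite{CHLS} is the case $u_1=\dots=u_{N-1}$, with $\bk=(n_1,\dots,n_1,n_2)$. For $N=2$ and $\kappa=3$, \eqref{sys} is the relativistic $SU(3)$ Chern--Simons system.

Our main theorem should be compared with \eqref{quot}.

\begin{theorem}\label{th1}
Let $N\ge2$ and $\kappa>1$. There are $k_0$ and $c>0$, depending only on $N$ and $\kappa$, such that for every $k\ge k_0$
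\begin{align}
\dim H^{\rm odd}(\M_k;\mathbb{Q})&\ge N\binom{k+N-2}{N-2},\label{odd}\\
\dim H^*(\M_k;\mathbb{F}_2)&\ge(1+c)\binom{k+N-1}{N-1}.\label{two}
\end{align}
In particular, $\M_k$ is not homotopy equivalent to the Yang--Mills--Higgs moduli space $\mathcal{Q}_k$.
\end{theorem}

In the Yang--Mills--Higgs theory the diagonal vortices of a given type form a copy of $\mathbb{C}^k$. Here they need not form a connected set.

\begin{theorem}\label{th2}
Let $N\ge2$ and $\kappa>1$. For all sufficiently large $k$ the following hold.

1. If exactly $z$ entries of $\bk$ vanish, then $\D_\bk$ is a disjoint union of $2^z$ nonempty, open and closed, rotation invariant subsets. Only one of them contains a radial solution.

2. The set of planar topological solutions of the $2\times2$ system of \cite{CHLS} with vortex numbers $(n_1,n_2)$ is disconnected if $n_1=0$ or $n_2=0$.
\end{theorem}

The next theorem describes the solutions in the new components. Put
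\[
\beta=\frac{\kappa-1}{N\kappa}.
\]
Let $B_r$ be the disc of radius $r$ about the origin and let $m$ be the uniform probability density on $B_\beta$.

\begin{theorem}\label{th3}
Let $\kappa>1$ and let $S\subset\{1,\dots,N\}$ have $n$ elements, $0<n<N$. Consider a sequence of zero sets $Z=(Z_1,\dots,Z_N)$ of total charge $k\to\infty$, supported in $B_{\beta k}$, such that
\begin{equation}\label{weak}
\mu_i\equiv\frac1k\sum_{p\in Z_i}\delta_{p/k}\rightharpoonup\nu_i\,m\quad(i=1,\dots,N),\qquad \nu_i=0\ \text{ for } i\in S .
\end{equation}
Then for large $k$ there are solutions of \eqref{sys} for which $\rho(k\,\cdot)-\rho^*\to0$ in $L^2(\R^2)$. Here $\rho^*=\one$ outside $B_{2\beta}$, while in $B_{2\beta}$
\[
\rho_i^*=0\quad(i\in S),\qquad \rho_i^*=\frac{N}{N+n(\kappa-1)}\quad(i\notin S).
\]
They may be chosen invariant under all rotations that preserve $Z$ and all permutations of the indices that preserve $Z$ and $S$.
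\end{theorem}

Finally we consider zero modes, that is, square integrable solutions of the linearized equations in the background gauge \eqref{gauge} below.

\begin{theorem}\label{th4}
For every $N\ge2$ and $\bar\kappa>1$ there are $\kappa\in(1,\bar\kappa]$ and a vortex with this coupling ratio at which the linearized operator is not surjective. If $k$ is its charge, the number of its real zero modes exceeds the index $2Nk$.
\end{theorem}

\section{The moduli space}

In this section $1\le\kappa\le\bar\kappa$. We write $X=1-M$ and $h=\Phi^\dagger\Phi$. The matrix $h$ is gauge invariant and $|1-h|=|X|$.

\subsection{A priori and decay estimates}

\begin{lemma}\label{lem1}
Every vortex of charge $k$ satisfies $\tr M\le N$ and
\begin{equation}\label{l2}
\itr\big(|D\Phi|^2+|X|^2\big)\ud x\le C(N)\,k^2 .
\end{equation}
The covariant derivatives of $\Phi$ and $F$ of each order are bounded in terms of $N$ and $\bar\kappa$. The matrix $h-1$ and all its derivatives decay exponentially.
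\end{lemma}

{\bf Proof.} Since $D_-D_+=\Delta_A+F$, where $\Delta_A=D_1^2+D_2^2$, we have
\begin{equation}\label{lapM}
\Delta_AM=2\sum_jD_j\Phi(D_j\Phi)^\dagger-FM-MF .
\end{equation}
The matrices $M$ and $\Sigma$ commute, and $KM=1-\Sigma$. Taking the trace therefore gives
\begin{equation}\label{trM}
\Delta\,\tr M=2|D\Phi|^2+|\Sigma\Phi|^2-\tr(M\Sigma).
\end{equation}
Now $\tr(M\Sigma)=\tr X-\tr(XKX)\le N-\tr M$. Hence $\tr M\le N$ by the maximum principle. Thus $\Phi$ and $F$ are bounded, and elliptic estimates in Coulomb gauges \cite{Uh} on discs of a fixed small radius bound their derivatives.

Where $X$ is small, the identity $D_-M=(D_-\Phi)\Phi^\dagger$ gives $|D\Phi|\le C|DX|$, and $FM+MF=K^2X+O(|X|^2)$. So \eqref{lapM} yields $\Delta|X|^2\ge|X|^2$ near infinity, and $|X|^2=O(\re^{-|x|})$ by comparison. Interpolation with the derivative bounds gives the decay of the derivatives of $h$. Since $(\partial_1-\ri\partial_2)h=\Phi^\dagger D_-\Phi$, the field $D\Phi$ decays as well.

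We have $\Delta\ln\det h=-2\,\tr F+4\pi\sum\delta_p$, the sum running over the zeros of $\det\Phi$. Hence $\int\tr(M\Sigma)=4\pi k$, and integration of \eqref{trM} gives
\[
\itr\big(2|D\Phi|^2+|\Sigma\Phi|^2\big)\ud x=4\pi k .
\]
On the set $\{|X|\le\frac12\}$ we have $|X|^2\le2|\Sigma\Phi|^2$. Everywhere $|\nabla|X||\le2\sqrt N|D\Phi|$. It follows that $f=\min\{|X|,\frac12\}^2$ satisfies $\|\nabla f\|_1\le Ck$. The Sobolev inequality gives $\|f\|_2\le Ck$, so the set $\{|X|\ge\frac12\}$ has area at most $Ck^2$. This proves \eqref{l2}. \hfill$\Box$

\medskip
In particular, a vortex of charge zero has $M\equiv1$.

\subsection{Local structure}

Fix a smooth, diagonal, rotationally symmetric pair $(A^0,\Phi^0)$ such that, for $|x|\ge1$,
\[
\Phi^0={\rm diag}\{1,\dots,1,(x_1+\ri x_2)^k/|x|^k\},\qquad D^0\Phi^0=0 .
\]
Let $\mathcal{C}_k=(A^0,\Phi^0)+W^{2,2}$, and let $\mathcal{G}$ be the group of gauge transformations in $1+W^{3,2}$.

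By polar decomposition, a vortex of charge $k$ has a gauge in which $\Phi=\Phi^0h^{1/2}$ near infinity. There $A$ is determined by $D_+\Phi=0$, so Lemma \ref{lem1} shows that the vortex lies in $\mathcal{C}_k$. If $g$ carries $(A,\Phi)\in\mathcal{C}_k$ to $(A',\Phi')\in\mathcal{C}_k$, then $g=\Phi'\Phi^{-1}$ near infinity and $\mathrm{d}g=\ri(A'g-gA)$. These formulas show that $g\in\mathcal{G}$, and that $\mathcal{G}$ acts freely and properly. Solutions in $\mathcal{C}_k$ are smooth in a suitable gauge. So $\M_k$ is the set of solutions in $\mathcal{C}_k$ modulo $\mathcal{G}$, and we give it the quotient topology. It is Hausdorff and second countable, and $h-1\in W^{2,2}$ depends continuously on the point of $\M_k$.

The torus $T$ of diagonal unitary matrices acts on $\mathcal{C}_k$ by conjugation; modulo gauge transformations this is the flavor action. Rotations of the plane, followed by a constant diagonal gauge transformation, also act on $\mathcal{C}_k$. We obtain commuting continuous actions of $T$ and of the rotation group on $\M_k$.

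Write a variation of a vortex as $\xi=(\varphi,a)$, where $\varphi=\delta\Phi$, $a_j=\delta A_j$ and $a=a_1+\ri a_2$. We use the gauge condition
\begin{equation}\label{gauge}
D_1a_1+D_2a_2-\frac1{2\ri}K^2(\varphi\Phi^\dagger-\Phi\varphi^\dagger)=0 .
\end{equation}
Adding to it $\ri$ times the linearization of $F-\frac12K(M\Sigma)$, we find that the linearized operator is
\begin{equation}\label{lin}
\mathbb{D}\xi=\big(D_+\varphi-\ri a\Phi,\ D_-a+\ri K^2(\varphi\Phi^\dagger)\big)+O(|X||\xi|),
\end{equation}
where the last term has order zero.

\begin{lemma}\label{lem2}
The operator $\mathbb{D}:W^{2,2}\to W^{1,2}$ is Fredholm, and $\dim\ker\mathbb{D}\le C(N,\bar\kappa)k^2$. The space $\M_k$ is locally compact, separable, metrizable and of finite covering dimension.
\end{lemma}

{\bf Proof.} Let $\omega=|X|+|D\Phi|$ and expand
\[
\|D_+\varphi-\ri a\Phi\|_2^2+\|K^{-1}D_-a+\ri K(\varphi\Phi^\dagger)\|_2^2 .
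\]
After an integration by parts the two cross terms cancel, up to $O(\int|D\Phi||\xi|^2)$. Furthermore $\|D_\pm\xi\|_2^2=\|D\xi\|_2^2+O(\int|F||\xi|^2)$, where $|F|\le C|X|$, and $|a\Phi|^2+|\varphi\Phi^\dagger|^2\ge(1-|X|)|\xi|^2$. Therefore
\begin{equation}\label{gar}
\|D\xi\|_2^2+\|\xi\|_2^2\le C\|\mathbb{D}\xi\|_2^2+C\itr\omega|\xi|^2\ud x,\qquad C=C(N,\bar\kappa).
\end{equation}
The same computation applies to the formal adjoint. Since $\omega\to0$ at infinity, these estimates and elliptic regularity show that $\mathbb{D}$ is Fredholm.

By \eqref{gar} and the min-max principle, the operator $\omega^{1/2}(1-\Delta_A)^{-1}\omega^{1/2}$ has at least $\dim\ker\mathbb{D}$ eigenvalues that are $\ge1/C$. By the diamagnetic inequality \cite{HSU}, the integral kernel of $(1-\Delta_A)^{-1}$ is bounded in operator norm by the Green function of $1-\Delta$, which belongs to $L^2(\R^2)$. So the Hilbert--Schmidt norm of our operator is at most $C\|\omega\|_2$. Now \eqref{l2} gives the bound on the kernel of $\mathbb{D}$.

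On an infinitesimal gauge transformation $\varphi=\ri\eta\Phi$, $a_j=D_j\eta$, the left side of \eqref{gauge} equals $\Delta_A\eta-\frac12K^2(M\eta+\eta M)$. Pairing with $K^{-2}\eta$ shows that this operator is invertible. As in \cite[Section 4.2]{DK}, the implicit function theorem then shows that \eqref{gauge} defines a local slice, and that a neighborhood of the given point of $\M_k$ is homeomorphic to a closed subset of a ball in $\ker\mathbb{D}$. The dimension of this ball is bounded uniformly on $\M_k$, and the remaining assertions follow. \hfill$\Box$

\medskip
If we drop the compact last term of \eqref{lin} and deform $K$ to the identity, we obtain the Yang--Mills--Higgs operator. Hence $\mathbb{D}$ has real index $2Nk$ \cite{HT}.

\begin{lemma}\label{lem3}
The fixed set in $\M_k$ of $T$, and also that of its subgroup $\{\pm1\}^N$, is the disjoint union of the sets $\D_\bk$. Each $\D_\bk$ is open and closed in this union.
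\end{lemma}

{\bf Proof.} Diagonal vortices are fixed. Conversely, at a fixed point of $\{\pm1\}^N$ the matrix $h$ is diagonal. The columns of $\Phi$ are then mutually orthogonal sections, holomorphic with respect to $D_+$. Each spans a holomorphic line bundle that extends across its zeros, and these line bundles are orthogonal everywhere. In a unitary frame adapted to them, $\Phi$ and $D_+$ are diagonal, and hence so is $A$.

Near a given diagonal vortex we can fix $R$ so that all zeros lie in $B_{R/2}$. Then
\[
4\pi k_i=\int_{B_R}K(\rho s)_i\ud x+\int_{\partial B_R}\partial_ru_i ,
\]
and the right side is continuous with respect to $h-1\in W^{2,2}$. So the type is locally constant. \hfill$\Box$

\section{Diagonal case}

In this section we prove Theorems \ref{th2} and \ref{th3}.

\subsection{Ordering of the components}

Let $1\le\kappa\le\bar\kappa$. For a solution of \eqref{sys} and two indices $i,j$, put
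\[
w=u_i-u_j,\qquad \theta=\frac{\rho_i-\rho_j}{u_i-u_j}=\int_0^1\rho_i^t\rho_j^{1-t}\ud t .
\]
Since $s_i-s_j=-\kappa(\rho_i-\rho_j)$, subtracting two of the equations gives
\begin{equation}\label{w}
-\Delta w+\sigma w=4\pi(Z_j-Z_i),\qquad \sigma=\kappa\theta\,(\kappa\rho_j-s_i).
\end{equation}
By Lemma \ref{lem1} there are constants $C_0,\delta_0>0$, depending only on $N$ and $\bar\kappa$, such that
\begin{equation}\label{sig}
|\sigma|\le C_0\ \text{ everywhere},\qquad \sigma>0\ \text{ where }|\one-\rho|\le\delta_0 .
\end{equation}
We call the solution \emph{$(i,j)$-ordered} if $\rho_i\ge\rho_j$ everywhere.

\begin{lemma}\label{lem4}
Let $k_i<k_j$, and let $Y\subset\D_\bk$ be the set where $Z_i\le Z_j$. An $(i,j)$-ordered solution in $Y$ has $\rho_i>\rho_j$ wherever $\rho_i\neq0$. The $(i,j)$-ordered solutions form an open and closed subset of $Y$.
\end{lemma}

{\bf Proof.} On $Y$ the right side of \eqref{w} is nonnegative and not zero. The first assertion is thus the strong maximum principle. Closedness is clear.

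Suppose that solutions $\rho^{(l)}$ in $Y$ converge to an ordered solution $\rho$. The convergence is uniform. Let $O$ be the union of the exterior of a large disc, on which $|\one-\rho|<\delta_0/2$, and of disjoint small open discs about the zeros of $\rho_i$ whose first Dirichlet eigenvalues exceed $C_0$. On the compact set $\R^2\setminus O$ we have $\rho_i>\rho_j$, so $w^{(l)}>0$ there for large $l$. By \eqref{sig}, the maximum principle applies to \eqref{w} on each component of $O$. Hence $w^{(l)}\ge0$ everywhere. \hfill$\Box$

\medskip
Although \eqref{sys} is not a cooperative system, its radial solutions are always ordered. The proof uses the deviation from the domain wall equation $u'=s$.

\begin{lemma}\label{lem5}
If $k_i<k_j$, every radial solution in $\D_\bk$ is $(i,j)$-ordered.
\end{lemma}

{\bf Proof.} All zeros lie at the origin. For $r>0$ we have $(ru')'=-rK(\rho s)$ and $s'=-K(\rho u')$. Define
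\[
\eta=\one+r(u'-s).
\]
Using $s=\one-K\rho$, we obtain
\begin{equation}\label{eta}
\eta'=K(\rho\eta)-\one,\qquad \eta\to\one\quad\text{as }r\to\infty .
\end{equation}
All components of $\eta$ are positive. Otherwise let $r_0$ be the largest radius at which some component $\eta_l$ vanishes. Then $\eta(r_0)\ge0$ and $\eta_l'(r_0)\ge0$. But \eqref{eta} gives
\[
\eta_l'(r_0)=\frac{1-\kappa}N\,\rho(r_0)\cdot\eta(r_0)-1<0 ,
\]
a contradiction.

Let $\zeta=\eta_j-\eta_i$. The definition of $\eta$ and \eqref{eta} give the linear system
\[
w'=-\kappa\theta w-\frac\zeta r,\qquad \zeta'=\kappa\rho_j\zeta-\kappa\theta\eta_iw .
\]
Since $w\to+\infty$ as $r\to0$, the pair $(w,\zeta)$ never vanishes. Consequently
\[
(w\zeta)'-\kappa(\rho_j-\theta)w\zeta=-\frac{\zeta^2}r-\kappa\theta\eta_iw^2<0 .
\]
By Lemma \ref{lem1}, both $\rho_j-\theta$ and $w\zeta$ decay exponentially. So the function $w\zeta\exp\big(\kappa\int_r^\infty(\rho_j-\theta)\big)$ decreases strictly to zero. Hence $w$ has no zero, and $w>0$. \hfill$\Box$

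\subsection{The limit problem}

From now on $\kappa>1$, and $S$, $n$, $\nu$ are as in Theorem \ref{th3}. Note that $\sum\nu_i=1$. On $\R^N$ we have
\[
L\equiv K^{-1}=\alpha\,{\rm Id}+\beta\,\one\one^t,\qquad \alpha=\frac1\kappa .
\]
We write $|p|_L^2=p\cdot Lp$, and $\one_\Omega$ for the indicator vector of $\Omega\subset\{1,\dots,N\}$. Put
\[
\ell_t=\alpha+\beta t,\qquad W_t=\frac t{\ell_t}\quad(0\le t\le N),\qquad y=\frac{L\one_S}{\ell_n}=\one-\frac\alpha{\ell_n}\one_{S^c}.
\]
The numbers $W_t$ increase strictly from $W_0=0$, and $y\cdot Ky=W_n$. Also $y=\one-\rho^*$ in $B_{2\beta}$.

Let $\mathcal{A}$ be the set of $U\in W^{1,2}(\R^2,\R^N)$ that have nonpositive components and vanish outside a set of finite measure. For $U\in\mathcal{A}$ let $\Omega(x)=\{i:U_i(x)<0\}$ and
\[
I(U)=\itr\Big(|\nabla U|_L^2+W_{|\Omega(x)|}+8\pi m\,U\cdot L\nu\Big)\ud x .
\]
Let $G$ be the radial function with $\Delta G=4\pi\beta m$ and $G=2\beta\ln(|x|/2\beta)$ for $|x|\ge\beta$. It is negative exactly on $B_{2\beta}$. Define
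\[
U^*=\frac{\min\{G,0\}}{\ell_n}\,\one_S .
\]

\begin{lemma}\label{lem6}
There is $\delta>0$ such that $I(U)>I(U^*)$ for all $U\in\mathcal{A}\setminus\{U^*\}$ with $\|U-U^*\|_{L^2(B_\beta)}\le\delta$.
\end{lemma}

{\bf Proof.} Elements of $\mathcal{A}$ lie in $W^{1,1}$, so we may integrate by parts against $\nabla G$. This gives
\begin{equation}\label{cal}
I(U)=\itr E(U)\ud x+\int_{B_\beta}b\cdot U\ud x,
\end{equation}
where
\[
E(U)=|\nabla U|_L^2-2\nabla(y\cdot U)\cdot\nabla G+W_{|\Omega|},\qquad b=\frac{8\pi}{|B_\beta|}(L\nu-\beta y).
\]
We have $b_i=0$ for $i\in S$. Put $\lambda=|\nabla G|$, so that $\lambda=2\beta/|x|$ outside $B_\beta$. In $B_{2\beta}$ we have $LU^*=Gy$, and therefore
\begin{equation}\label{in}
E(U^*)=(1-\lambda^2)W_n,\qquad E(U)-E(U^*)=|\nabla(U-U^*)|_L^2+W_{|\Omega|}-W_n .
\end{equation}

Since $\nabla U_i=0$ a.e. on $\{U_i=0\}$, we have a.e. in the plane
\begin{equation}\label{EQ}
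E(U)\ge W_{|\Omega|}-\lambda^2Q_\Omega,\qquad Q_\Omega\equiv\max\big\{2p\cdot y-|p|_L^2:\ p_i=0\text{ for }i\notin\Omega\big\}.
\end{equation}
We claim that
\begin{equation}\label{Q}
\begin{aligned}
Q_\Omega&\le W_n,&&\text{with equality only if }\Omega\supset S,\\
Q_\Omega&\le W_{|\Omega|},&&\text{with equality only if }\Omega\subset S .
\end{aligned}
\end{equation}
The first line holds because the unconstrained maximum is $W_n$ and is attained only at $p=\one_S/\ell_n$. For the second, let $t=|\Omega|$ and $d=|\Omega\setminus S|$. The $\Omega\times\Omega$ block of $L$ has inverse $\alpha^{-1}({\rm Id}-\beta\one_\Omega\one_\Omega^t/\ell_t)$. Evaluating this quadratic form on $\one_\Omega-(\alpha/\ell_n)\one_{\Omega\setminus S}$, we find
\[
Q_\Omega=W_t-\frac{\alpha d}{\ell_n\ell_t}\Big(2-\frac{\ell_{t-d}}{\ell_n}\Big).
\]
As $t-d\le n$, the claim follows. We now compare $U$ with $U^*$ in three regions.

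Outside $B_{2\beta}$ we have $\lambda<1$ a.e. By \eqref{EQ} and \eqref{Q},
\[
E(U)\ge(1-\lambda^2)W_{|\Omega|}\ge0=E(U^*),
\]
with equality only where $U=0$.

In $B_{2\beta}\setminus B_\beta$ we have $\lambda>1$, and
\[
E(U)\ge(W_{|\Omega|}-Q_\Omega)+(1-\lambda^2)Q_\Omega\ge(1-\lambda^2)W_n=E(U^*).
\]
Equality forces $\Omega=S$, and then $\nabla U=\nabla U^*$ by \eqref{in}.

In $B_\beta$ put $\xi=U-U^*$ and $H=W_{|\Omega|}-W_n+b\cdot U$. Here the components $U^*_i$, $i\in S$, are bounded away from zero. So if $t_0$ is small, then $\Omega\supset S$ wherever $|\xi|\le2t_0$. At such a point either $\Omega=S$ and $H=0$, or $H\ge W_{n+1}-W_n-2|b|t_0$. We fix $t_0$ so small that the last quantity is positive. Then
\[
H\ge-Cf^2\quad\text{in }B_\beta,\qquad f=(|\xi|-t_0)_+ .
\]
The set $\{f>0\}\cap B_\beta$ has area at most $\delta^2/t_0^2$. For small $\delta$ the function $f$ vanishes on half of $B_\beta$, and the H\"older and Sobolev--Poincar\'e inequalities give
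\[
\int_{B_\beta}f^2\ud x\le\frac\delta{t_0}\|f\|_{L^4(B_\beta)}^2\le C\delta\int_{B_\beta}|\nabla\xi|^2\ud x .
\]
By \eqref{cal} and \eqref{in}, the disc $B_\beta$ contributes at least $(\alpha-C\delta)\int_{B_\beta}|\nabla\xi|^2$ to $I(U)-I(U^*)$.

For small $\delta$ all three contributions are nonnegative, and they vanish together only if $U=U^*$. \hfill$\Box$

\subsection{Existence by constrained minimization}

We now prove Theorem \ref{th3}. Let $\varepsilon=1/k$ and $U(x)=\varepsilon u(x/\varepsilon)$, and put $P(v)=(\one-\re^v)\cdot K(\one-\re^v)$. Then \eqref{sys} becomes
\begin{equation}\label{sc}
L\Delta U=\frac1{2\varepsilon}(\nabla P)(U/\varepsilon)+4\pi L\mu .
\end{equation}

We first choose background functions supported on a small set. Let $\nu_i^\varepsilon=k_i/k$, which tends to $\nu_i$, and let
\[
g_i=2\ln|\cdot|*(\mu_i-\nu_i^\varepsilon m),\qquad\text{so that}\quad \Delta g_i=4\pi(\mu_i-\nu_i^\varepsilon m).
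\]
By \eqref{weak}, $g\to0$ in $L^2(B_{2\beta})$ and uniformly outside $B_{2\beta}$. Also $\nabla g=O(|x|^{-2})$ at infinity. Define
\[
U_i^0=\min\{g_i+\tau,0\},\qquad \gamma_i=\max\{g_i+\tau,0\},
\]
where $\tau=\tau_\varepsilon>0$ tends to zero so slowly that $\{U^0\ne0\}$ is contained in $B_{2\beta}$ and has area tending to zero. Then $U^0\to0$ in $L^2$. The function $\gamma_i$ vanishes near the atoms of $\mu_i$. Testing the equation for $g_i$ against it, we get
\begin{equation}\label{gam}
\itr|\nabla\gamma_i|^2\ud x=4\pi\nu_i^\varepsilon\itr m\gamma_i\ud x\to0 .
\end{equation}

For $V\in W^{1,2}(\R^2,\R^N)$ let
\[
I_\varepsilon(V)=\itr\Big(|\nabla(V-\gamma)|_L^2+P\Big(\frac{U^0+V}\varepsilon\Big)+8\pi m\,V\cdot L\nu^\varepsilon\Big)\ud x .
\]
This functional is differentiable by the Moser--Trudinger inequality, and weakly lower semicontinuous by Fatou's lemma. If $V$ is a critical point, then $U=U^0+V$ solves \eqref{sc}. The nonlinear term lies in $L^2$, so $U\in W^{2,2}$ near infinity and $U\to0$. Thus critical points give solutions of \eqref{sys}.

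\begin{lemma}\label{lem7}
The functionals $I_\varepsilon$ have the following properties.

1. They are bounded below and their sublevel sets are bounded in $W^{1,2}$, uniformly in $\varepsilon$.

2. If $V_\varepsilon\rightharpoonup U$ and $I_\varepsilon(V_\varepsilon)$ is bounded, then $U\in\mathcal{A}$ and $I(U)\le\liminf I_\varepsilon(V_\varepsilon)$.

3. There are radial functions $V^*_\varepsilon\to U^*$ in $W^{1,2}$ with $I_\varepsilon(V^*_\varepsilon)\to I(U^*)$.
\end{lemma}

{\bf Proof.} Let $\Lambda=\int\min\{1,|V|^2\}$. The function $f=(|V|-1)_+$ vanishes outside a set of area at most $\Lambda$. Hence $\|f\|_p\le C\Lambda^{1/p}\|\nabla V\|_2$ for $p=2,4$, and so
\[
\|V\|_2\le\Lambda^{1/2}(1+C\|\nabla V\|_2),\qquad \int_{B_\beta}|V|\ud x\le C+C\Lambda^{1/4}\|\nabla V\|_2 .
\]
We have $P(v)\ge c\min\{1,|v|^2\}$, and $U^0=0$ outside $B_{2\beta}$. Young's inequality now gives $I_\varepsilon(V)\ge c(\|\nabla V\|_2^2+\Lambda)-C$, which proves part 1.

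For part 2, pass to a subsequence that realizes the lower limit and along which $U^0+V_\varepsilon\to U$ a.e. Let $\rho_\varepsilon=\exp((U^0+V_\varepsilon)/\varepsilon)$, and let $P_\varepsilon$ be the potential term. Where a component of $U$ is positive, $P_\varepsilon\to\infty$. At other points $\rho_{\varepsilon,i}\to0$ for $i\in\Omega$. If $\Omega\neq\emptyset$, the Cauchy--Schwarz inequality gives
\[
P_\varepsilon\ge\frac{\big((\one-\rho_\varepsilon)\cdot\one_\Omega\big)^2}{\one_\Omega\cdot L\one_\Omega}\to W_{|\Omega|}.
\]
Part 2 follows from Fatou's lemma and \eqref{gam}.

For part 3, let $\chi$ be the radial function that equals $1$ on $B_{2\beta}$, vanishes outside $B_{2\beta+\varepsilon}$, and is linear in $|x|$ in between. Put
\[
V^*_\varepsilon=U^*+\varepsilon\ln(\alpha/\ell_n)\,\chi\one_{S^c}.
\]
Then $V_\varepsilon^*\to U^*$ in $W^{1,2}$. The potential term is uniformly bounded and vanishes outside $B_{2\beta+\varepsilon}$. On $B_{2\beta}$ it converges in measure to $y\cdot Ky=W_n$. This proves part 3. \hfill$\Box$

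\medskip
Let $V_\varepsilon$ minimize $I_\varepsilon$ under the constraint
\begin{equation}\label{con}
\|V-U^*\|_{L^2(B_\beta)}\le\delta .
\end{equation}
If symmetry is required, we minimize among invariant functions; this class contains $V_\varepsilon^*$. By Lemma \ref{lem7} the minimizers exist and are bounded, and each weak limit $U$ lies in $\mathcal{A}$ and satisfies \eqref{con} and $I(U)\le I(U^*)$. Lemma \ref{lem6} gives $U=U^*$. Thus $V_\varepsilon\to U^*$ in $L^2(B_\beta)$, for any choice of minimizers. For small $\varepsilon$ the inequality \eqref{con} is therefore strict, and $V_\varepsilon$ is a critical point of $I_\varepsilon$. In the symmetric case this follows by averaging test functions over the group.

It remains to identify the limit of $\rho_\varepsilon$. We have $I_\varepsilon(V_\varepsilon)\to I(U^*)$, and the gradient and potential terms are separately lower semicontinuous. Hence $\int P_\varepsilon\to W_n|B_{2\beta}|$. Together with the pointwise lower bound above, this shows that $P_\varepsilon\to W_n$ in $L^1(B_{2\beta})$ and $P_\varepsilon\to0$ in $L^1(\R^2\setminus B_{2\beta})$. So $\rho_\varepsilon-\one\to0$ in $L^2$ outside the disc. Inside it,
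\[
P_\varepsilon=W_n+(\rho_\varepsilon-\rho^*)\cdot K(\rho_\varepsilon-\rho^*)-\frac2{\ell_n}\rho_\varepsilon\cdot\one_S .
\]
The last term is bounded by Lemma \ref{lem1} and tends to zero in measure. Thus $\rho_\varepsilon\to\rho^*$ in $L^2(B_{2\beta})$, and Theorem \ref{th3} is proved.

The same functional shows that \emph{every $\D_\bk$ contains a radial solution}, as is known for reduced systems of this kind. Place all zeros at the origin and take $\tau=1$. Then $g$ is radial and vanishes outside $B_\beta$. The proof of Lemma \ref{lem7} shows that $I_\varepsilon$ is coercive, and we minimize it over radial functions. If $k_1=\dots=k_{N-1}$, we may also impose $u_1=\dots=u_{N-1}$.

\subsection{New connected components}

To count components we need to know that no other order relation is violated.

\begin{lemma}\label{lem8}
Let $V_\varepsilon$ be the minimizers above, with no symmetry imposed. Let $i,j\notin S$, with $Z_i=0$ and $Z_j\ne0$. For small $\varepsilon$ the corresponding solution is $(i,j)$-ordered.
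\end{lemma}

{\bf Proof.} Let $U=U^0+V_\varepsilon$ and $\zeta=(U_j-U_i)_+$. Then $\zeta\in W^{1,2}$ vanishes near the atoms of $\mu_j$. Put $\tilde V=V_\varepsilon+\zeta(e_i-e_j)$, where $e_i,e_j$ are standard basis vectors. This exchanges $U_i$ and $U_j$ on $\{\zeta>0\}$, so the potential term is unchanged. Since $L(e_i-e_j)=\alpha(e_i-e_j)$ and $\nabla(V_\varepsilon-\gamma)=\nabla(U-g)$, the other terms change by
\[
2\alpha\itr\Big(|\nabla\zeta|^2+\nabla\zeta\cdot\nabla(U_i-U_j)-\nabla\zeta\cdot\nabla(g_i-g_j)+4\pi(\nu_i^\varepsilon-\nu_j^\varepsilon)m\zeta\Big)\ud x .
\]
The first two terms cancel pointwise. The last two cancel by the equation for $g$.

The exchange preserves $|U-U^*|$, because $U_i^*=U_j^*=0$. As $U^0\to0$ in $L^2$, the function $\tilde V$ satisfies \eqref{con} strictly for small $\varepsilon$. So it is another interior minimizer, and it gives an $(i,j)$-ordered solution. By Lemma \ref{lem4}, $|U_i-U_j|$ never vanishes. Since $U_i>U_j$ near the atoms of $\mu_j$, this inequality holds everywhere. \hfill$\Box$

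\medskip
We now prove Theorem \ref{th2}. Given $\bk$, let $J=\{i:k_i=0\}$ and let $j$ be the smallest index outside $J$. For $S\subset J$ define
\[
\D_\bk^S=\big\{u\in\D_\bk:\ \text{for each }i\in J,\ u\text{ is }(i,j)\text{-ordered if and only if }i\notin S\big\}.
\]
These $2^z$ sets partition $\D_\bk$ and are rotation invariant. They are open and closed by Lemma \ref{lem4}. By Lemma \ref{lem5}, all radial solutions lie in $\D_\bk^\emptyset$, which is thus nonempty.

Suppose that some $\D_\bk^S$ is empty for a sequence of types with $k\to\infty$. Passing to a subsequence, we may assume that $J$ and $S\neq\emptyset$ are fixed and that $k_i/k\to\nu_i$. Choose a sequence $p_1,p_2,\dots$ equidistributed in $B_\beta$, and let $Z_i$ consist of $kp_1,\dots,kp_{k_i}$. Then \eqref{weak} holds. For large $k$, the solution constructed in Section 4.3 with no symmetry imposed has $\rho_i<\rho_j$ somewhere for each $i\in S$. By Lemma \ref{lem8} it is $(i,j)$-ordered for each $i\in J\setminus S$. So it lies in $\D_\bk^S$, a contradiction. This proves part 1.

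For part 2 we take $S=J$ and use the solutions of Theorem \ref{th3} that are invariant under permutations of $1,\dots,N-1$. They lie in $\D_\bk^J$, whereas the radial solution with the same symmetry lies in $\D_\bk^\emptyset$. This completes the proof of Theorem \ref{th2}.

\section{General case}

\subsection{Odd cohomology}

Let the circle $\mathbb{T}$ act continuously on a separable metric space $Y$ of finite dimension. We use rational coefficients and write $H_{\mathbb{T}}^*$ for Borel equivariant cohomology. Borel's localization theorem (see \cite[Chapter 3]{AP}) states that, for all large $d$,
\begin{equation}\label{loc}
H^d_{\mathbb{T}}(Y)\cong H^d_{\mathbb{T}}(Y^{\mathbb{T}})=\bigoplus_{l\equiv d\ ({\rm mod}\ 2)}H^l(Y^{\mathbb{T}}).
\end{equation}
No assumption on orbit types is needed here. The stabilizers outside $Y^{\mathbb{T}}$ are finite, so $H^*_{\mathbb{T}}(Y,Y^{\mathbb{T}})=H^*(Y/\mathbb{T},Y^{\mathbb{T}})$ by the Vietoris--Begle theorem, and $\dim Y/\mathbb{T}\le\dim Y$ by \cite{Pa}. We recall two standard consequences.

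\begin{lemma}\label{lem9}
We have $\dim H^{\rm odd}(Y^{\mathbb{T}})\le\dim H^{\rm odd}(Y)$. If $Y\ne\emptyset$ and $Y^{\mathbb{T}}=\emptyset$, then $H^{\rm odd}(Y)\neq0$.
\end{lemma}

{\bf Proof.} Consider the Gysin sequence
\[
H_{\mathbb{T}}^{d-2}(Y)\to H_{\mathbb{T}}^d(Y)\to H^d(Y)\to H_{\mathbb{T}}^{d-1}(Y)\to H_{\mathbb{T}}^{d+1}(Y).
\]
By induction, $\dim H^d_{\mathbb{T}}(Y)\le\dim H^{\rm odd}(Y)$ for odd $d$. The first assertion follows from \eqref{loc}. In the situation of the second, $H^0_{\mathbb{T}}(Y)\ne0$, and by \eqref{loc} there is a largest odd $d$ with $H_{\mathbb{T}}^{d-1}(Y)\ne0$. Then $H^d(Y)$ maps onto this group. \hfill$\Box$

\medskip
By Lemma \ref{lem2}, this applies to $\M_k$ and its closed invariant subsets. Using the first assertion for the $N$ circle factors of $T$ in turn, and then Lemma \ref{lem3}, we obtain
\[
\dim H^{\rm odd}(\M_k)\ge\sum_\bk\sum_{S\subset J}\dim H^{\rm odd}(\D_\bk^S).
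\]
For large $k$ and $S\ne\emptyset$, Theorem \ref{th2} says that $\D_\bk^S$ is nonempty and that the rotation group has no fixed point on it. So each such set has odd cohomology. If $z(\bk)$ denotes the number of vanishing entries of $\bk$, it follows that
\[
\dim H^{\rm odd}(\M_k;\mathbb{Q})\ge\sum_\bk\big(2^{z(\bk)}-1\big)\ge\sum_\bk z(\bk)=N\binom{k+N-2}{N-2}.
\]
This is \eqref{odd}. Since \v{C}ech cohomology is a homotopy invariant, \eqref{quot} shows that $\M_k$ and $\mathcal{Q}_k$ have different homotopy types.

\subsection{Cohomology modulo two}

To prove \eqref{two} we must also use types with no vanishing entry. A finite rotation symmetry will force the inequality $Z_1\le Z_2$ required in Lemma \ref{lem4}. Let $\mathbb{Z}_q$ be the cyclic rotation group of order $q$.

\begin{lemma}\label{lem10}
There is $\epsilon_0\in(0,\frac12)$ such that, whenever $k_1<q\le\epsilon_0k$, the set $\D_\bk$ contains a $\mathbb{Z}_q$-invariant solution that is not $(1,2)$-ordered.
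\end{lemma}

{\bf Proof.} Otherwise there is a sequence of counterexamples with $q/k\to0$ and $k_i/k\to\nu_i$, where $\nu_1=0$. Write $k_i=ql_i+r_i$ with $0\le r_i<q$. Let $Z_i$ consist of the origin with multiplicity $r_i$ and the $q$ rotations of each of the points $kp_1,\dots,kp_{l_i}$ of Section 4.4. Averaging a probability measure over rotations does not increase its Wasserstein distance from $m$. So \eqref{weak} holds with $S=\{1\}$, and Theorem \ref{th3} gives a contradiction. \hfill$\Box$

\medskip
For large $k$, let $q$ be a power of $2$ in $(\epsilon_0k/2,\epsilon_0k]$, and let $\Gamma=\{\pm1\}^N\times\mathbb{Z}_q$. Smith's inequality \cite[Chapter III, \S7]{Br} says that, for a finite $2$-group acting on a paracompact space of finite dimension, the total $\mathbb{F}_2$-Betti number of the space is at least that of the fixed set. By Lemma \ref{lem3}, the fixed set of $\Gamma$ is the disjoint union of the open and closed sets $Y_\bk$ of $\mathbb{Z}_q$-invariant solutions in $\D_\bk$. There are $\binom{k+N-1}{N-1}$ of them, and each contains a radial solution.

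Let $r_2$ be the remainder of $k_2$ modulo $q$, and call $\bk$ \emph{good} if $k_1<r_2$. For a good type, every solution in $Y_\bk$ has $Z_1=k_1\delta_0$ and $Z_2\ge r_2\delta_0$, where $\delta_0$ here is the Dirac mass at the origin. Lemmas \ref{lem4}, \ref{lem5} and \ref{lem10} then show that $Y_\bk$ is disconnected.

It remains to count good types. Fix $k_3,\dots,k_N$ with sum at most $k/2$; there are at least $ck^{N-2}$ choices. Then $k_1+k_2\ge q$ is fixed, and $k_1\mapsto r_2$ is an involution of $\{0,\dots,q-1\}$ with at most two fixed points. So $k_1<r_2$ for at least $q/2-1$ values of $k_1$. Altogether there are at least $ck^{N-1}$ good types. This gives \eqref{two}, and Theorem \ref{th1} is proved.

\subsection{Additional zero modes}

We finish with the proof of Theorem \ref{th4}. Fix a charge $\bar k$ for which Theorem \ref{th2} holds with coupling ratio $\bar\kappa$. Let $\mathcal{K}$ be the set of $\kappa\in[1,\bar\kappa]$ for which there is a diagonal vortex of type $(0,\dots,0,k)$, with $1\le k\le\bar k$, that is not $(1,N)$-ordered. Then $\bar\kappa\in\mathcal{K}$. For $\kappa=1$ the equations \eqref{sys} decouple. Applying Lemma \ref{lem1} to one component at a time, with the other $u_i$ set to zero, we get $u_1\equiv0\ge u_N$. Thus $1\notin\mathcal{K}$.

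We show that $\mathcal{K}$ is closed. Take $\kappa_l\in\mathcal{K}$ with $\kappa_l\to\kappa$, and translate the corresponding vortices so that $u_1-u_N$ attains its negative minimum at the origin. By \eqref{w}, $\sigma(0)\le0$, and so $|\one-\rho(0)|$ is bounded below by the constant in \eqref{sig}. By Lemma \ref{lem1}, after diagonal gauge transformations a subsequence converges in $C^\infty_{\rm loc}$ to a diagonal solution of \eqref{bps}. For this limit $\one-\rho$ is Lipschitz and square integrable, so the limit is a vortex.

Its zeros have positive winding numbers and therefore persist under small perturbations. Hence its type is $(0,\dots,0,k)$ with $k\le\bar k$. We have $k\ge1$ because $\rho(0)\ne\one$. Finally $\rho_1(0)\le\rho_N(0)$, so by Lemma \ref{lem4} the limit is not $(1,N)$-ordered. Thus $\kappa\in\mathcal{K}$.

Let $\kappa_*=\min\mathcal{K}>1$, and take a corresponding vortex. Suppose that $\mathbb{D}$ is surjective there. Since $\mathbb{D}$ commutes with $T$, it maps diagonal fields onto diagonal fields. The implicit function theorem then gives diagonal vortices for all $\kappa$ near $\kappa_*$, depending continuously on $\kappa$. They have the same type, by the formula in the proof of Lemma \ref{lem3}, and they satisfy $\rho_1<\rho_N$ somewhere. This contradicts the minimality of $\kappa_*$, and Theorem \ref{th4} follows.

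\end{document}
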